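\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\DeclareMathOperator{\mad}{mad}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbb{P}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}

\begin{document}

\title{Coloring the square of sparse graphs with $(\frac52+o(1))\Delta$ colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The square of a graph with maximum degree $\Delta$ can be colored with $\Delta+O(1)$ colors as long as the maximum average degree stays bounded away from $4$. We determine what happens when it reaches $4$.

Hocquard, Kim and Pierron showed that $3\Delta+1$ colors suffice for the square of a graph with maximum average degree less than $4$ and $\Delta\geq 8$. They constructed $2$-degenerate graphs that need $\frac52\Delta$ colors, and asked whether these are the worst ones for large $\Delta$.

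We prove that this is so asymptotically. For every fixed $m<6$, the square of a graph with maximum average degree at most $m$ is $(\frac52+o(1))\Delta$-colorable. The coefficient $\frac52$ is optimal for every $4\leq m<6$, and the statement fails for $m=6$. The same holds for injective coloring.
\end{abstract}

\section{Introduction}

The \emph{square} $G^2$ of a graph $G$ is obtained by joining all pairs of vertices at distance two. We write $\chi^2(G)$ for its chromatic number and $\Delta=\Delta(G)$ for the maximum degree of $G$. In general $\chi^2(G)$ lies between $\Delta+1$ and $\Delta^2+1$. For sparse graphs it is linear in $\Delta$, and the basic problem is to find the coefficient. For planar graphs, Wegner~\cite{w77} predicted the coefficient $\frac32$, which was established by Havet, van den Heuvel, McDiarmid and Reed~\cite{hhmr}.

Without an embedding, sparseness is usually measured by the \emph{maximum average degree} $\mad(G)$, the largest value of $2|E(H)|/|V(H)|$ over the nonempty subgraphs $H$ of $G$. Bonamy, L\'ev\^eque and Pinlou proved that $\Delta+1$ colors suffice if $\mad(G)<3-\epsilon$ and $\Delta$ is large~\cite{blp2}, and that $\Delta+O(1/\epsilon)$ colors suffice if $\mad(G)<4-\epsilon$~\cite{blp1}. They also pointed out that the coefficient jumps to at least $\frac32$ once one only assumes $\mad(G)<4$.

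Charpentier conjectured that $2\Delta$ colors are then enough for large $\Delta$ (see~\cite{hkp}). Kim and Park~\cite{kp} found graphs that need $2\Delta+2$. Hocquard, Kim and Pierron~\cite{hkp} showed that even the coefficient is wrong. Replace each edge of $K_5$ by $\Delta/4$ paths of length two. Whenever two of the $\frac52\Delta$ middle vertices have no common neighbor, give them a new one of degree $2$. The resulting graph is $2$-degenerate, has maximum degree $\Delta$, and its middle vertices form a clique in the square.

\begin{question}[Hocquard, Kim and Pierron~\cite{hkp}; see also~\cite{survey}]\label{q:hkp}
Does every graph $G$ with $\mad(G)<4$ and sufficiently large $\Delta$ satisfy $\chi^2(G)\leq\frac52\Delta$? Does this hold at least when $G$ is $2$-degenerate?
\end{question}

For cliques in the square, the bound was proved up to an additive constant by Cranston and Yu~\cite{cy}, and exactly for $2$-degenerate graphs by Kim and Lian~\cite{kl}. For colorings, the best bound we know of is $3\Delta+1$~\cite{hkp}. It comes from the degeneracy of $G^2$, which cannot give anything better than $3\Delta-O(1)$~\cite{cy}. We answer both parts of Question~\ref{q:hkp} asymptotically, for a larger class of graphs.

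\begin{theorem}\label{thm:main}
There exists a function $f$ such that for any $m<6$ and $\epsilon>0$, every graph $G$ with $\mad(G)\leq m$ and $\Delta(G)\geq f(m,\epsilon)$ satisfies $\chi^2(G)\leq(\frac52+\epsilon)\Delta(G)$.
\end{theorem}

Thus the optimal coefficient for graphs with $\mad(G)\leq m$ is $1$ for $2\leq m<4$ and $\frac52$ for $4\leq m<6$. It jumps again at $6$, where it is at least $3$~\cite{kp}.

Theorem~\ref{thm:main} rests on a result about general graphs. Write $N[v]$ for the closed neighborhood of $v$. We call a graph \emph{$q$-tame} if
\begin{itemize}
\item $|N[v]|\leq\frac65q$ for every vertex $v$, and
\item $|K|+\frac23|S\setminus K|\leq q$ whenever $K\subseteq S\subseteq\bigcap_{u\in K}N[u]$ and $|K|>\frac35q$.
\end{itemize}
A \emph{local rule} gives each vertex an independent uniform random number, and decides whether to select a vertex by looking only at its ball of some fixed radius, together with the numbers in it. We write $z^+=\max(z,0)$.

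\begin{theorem}\label{thm:tame}
Every $q$-tame graph has fractional chromatic number at most $q$. Moreover, for any $q\geq1$, $0<\alpha<1/q$ and $\delta>0$, there is a local rule that selects in every $q$-tame graph $\Gamma$ an independent set $I$ with
\[\sum_{v\in V(\Gamma)}\bigl(\alpha-\Prob(v\in I)\bigr)^+\leq\delta\,|V(\Gamma)|.\]
\end{theorem}

The constant $\frac65$ is best possible, as shown by $C_5$. The closest earlier result is Reed's bound $(\omega+\Delta+1)/2$ on the fractional chromatic number~\cite{mr}. It gives the first sentence of Theorem~\ref{thm:tame} when all cliques have at most $\frac45q$ vertices. The difficulty is to allow cliques of size up to $q$.

We prove Theorem~\ref{thm:tame} in Section~\ref{sect:tame}, by discharging on a random independent set that no local change can improve. Away from large cliques we exchange one vertex for two, as in Reed's argument and in Berman's analysis of weighted local search~\cite{berman}. Inside large cliques we move the selected vertices using Haxell's theorem on independent transversals. That theorem was applied to cliques of this size by King~\cite{king}, and given a weighted form by Aharoni, Berger and Ziv~\cite{abz}. Our main new ingredient is the measure on the cliques with which Haxell's condition is verified (Lemma~\ref{lem:mobile}).

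We deduce Theorem~\ref{thm:main} in Section~\ref{sect:main}. As in~\cite{hhmr,cy}, we view the square as a line graph with extra conflicts. As in Kahn's work on the chromatic index~\cite{kahn}, we remove random color classes a few at a time. Section~\ref{sect:inj} concerns injective coloring.

\section{Proof of Theorem~\ref{thm:tame}}\label{sect:tame}

In Subsection~\ref{sect:def} we reduce the theorem to the nonexistence of a certain random independent set. We study its structure in Subsections~\ref{sect:conf} and~\ref{sect:glob}, and reach a contradiction in Subsection~\ref{sect:dis}.

\subsection{Terminology and notation}\label{sect:def}

For a function $g$ on the vertices, $g(X)$ denotes $\sum_{v\in X}g(v)$. Given weights $w\geq0$, an independent set $I$ is \emph{locally optimal} if $w(I'\setminus I)\leq w(I\setminus I')$ for every independent set $I'$ that differs from $I$ in finitely many vertices.

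We use local weak limits of graphs of bounded degree~\cite{bs,al}. A random rooted graph with marks on its vertices is \emph{unimodular} if it obeys the mass transport principle: under any measurable, isomorphism-invariant rule by which vertices send charge to each other, the root sends as much as it receives in expectation. Finite graphs with a uniform root are unimodular, and so are their limits.

\begin{lemma}\label{lem:core}
Let $0<\alpha<1/q$. Consider a unimodular random $q$-tame graph $\Gamma$ marked with
\begin{itemize}
\item labels from a finite set, distinct on any two vertices at distance at most $4$,
\item weights $w:V(\Gamma)\to[0,1]$, and
\item a locally optimal independent set $I$.
\end{itemize}
Call $\Gamma$ with its labels and weights the \emph{environment}. Suppose that, given the environment, every vertex of positive weight lies in $I$ with probability at most $\alpha$. Then $w=0$ almost surely.
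\end{lemma}

The conditional law of $I$ does not depend on the position of the root. Indeed, for any two labels, moving the root across an incident edge whose ends have these labels (if there is one) is a measure-preserving involution, and these involutions generate all changes of root.

\begin{proof}[Proof of Theorem~\ref{thm:tame} from Lemma~\ref{lem:core}]
Suppose that a finite connected $q$-tame graph has fractional chromatic number $1/\alpha>q$. By linear programming duality, there are weights $w\neq0$ and a random independent set of maximum weight that contains each vertex with probability $\alpha$. This contradicts Lemma~\ref{lem:core}.

The local rule is a local search, in the spirit of~\cite{no,el}. For independent sets $I_1,\dots,I_n$ of a finite $q$-tame graph with vertex set $V$, put
\[w(v)=\Bigl(\alpha-\tfrac1n|\{i:v\in I_i\}|\Bigr)^+,\qquad\Psi=\sum_{v\in V}w(v)^2.\]
A vertex $v$ is \emph{improvable} if $\Psi$ can be decreased by changing one $I_i$, keeping it independent, inside the ball of radius $n$ around $v$.

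We claim that for every $\beta>0$ there is an $n$ such that $\Psi\leq\beta|V|$ whenever at most $|V|/n$ vertices are improvable. Otherwise, take a counterexample for each $n$. Label it greedily, choose a uniform root $o$, and let $I=I_i$ for a uniform index $i$. Pass to a subsequential local weak limit. In the limit, $\Gamma$ is $q$-tame and $\mathbb E\,w(o)^2\geq\beta$. For every bounded continuous local function $g$ of the rooted environment, the identity
\[\mathbb E\bigl[g\,w(o)\,(\mathbf 1_{o\in I}-\alpha+w(o))\bigr]=0\]
passes to the limit, so the hypothesis on probabilities holds. Finally, a change of bounded size that increases $w(I_i)$ by $\gamma$ decreases $\Psi$ by at least $2\gamma/n-O(1/n^2)$. As the root is improvable with probability at most $1/n$, the limit set $I$ is locally optimal. This contradicts Lemma~\ref{lem:core} and proves the claim.

Now start with $n$ empty sets. In each round the vertices draw random priorities. Every improvable vertex that has the highest priority within distance $2n+2$ performs one of its improving changes, chosen uniformly. These changes do not interact. While $\Psi>\beta|V|$, a round decreases $\Psi$ by at least $c|V|$ in expectation, where $c>0$ depends only on $q,\alpha,n$. Initially $\Psi\leq|V|$, so after a bounded number of rounds $\mathbb E\,\Psi\leq2\beta|V|$.

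Select $I_1$. The procedure is symmetric in the indices, so $\Prob(v\in I_1)\geq\alpha-\mathbb E\,w(v)$. By Cauchy--Schwarz, $\sum_v\mathbb E\,w(v)\leq\sqrt{2\beta}\,|V|$, and we take $\beta=\delta^2/2$.
\end{proof}

For the rest of Section~\ref{sect:tame}, we assume that Lemma~\ref{lem:core} fails. We ignore the vertices of weight $0$; the set $I$ remains locally optimal in the graph induced by the others. All our constructions are measurable, isomorphism-invariant and independent of the root, and we omit the words ``almost surely''.

The elements of $I$ are called \emph{tokens}. To avoid fractions, $\E$ denotes \emph{five times} the conditional expectation given the environment. The \emph{mass} of an event is the value of $\E$ on its indicator, so the total mass is $5$. Let $x(v)$ be the mass of the event $v\in I$, and let $n(v)=|I\cap N[v]|$. Local optimality gives $n(v)\geq1$. With $\eta=3(1-\alpha q)>0$, tameness and the bound $x(v)\leq5\alpha$ give
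\begin{gather}
x(N[v])\leq6-2\eta,\qquad\text{and so}\qquad\E[n(v)-1]\leq1-2\eta,\label{eq:rep}\\
x(K)+2x(S)<15\qquad\text{if }K\subseteq S\subseteq\textstyle\bigcap_{u\in K}N[u]\text{ and }x(K)>3.\label{eq:tame}
\end{gather}

\subsection{Forbidden configurations}\label{sect:conf}

The \emph{hull} of a clique $T$ is $\bigcap_{u\in T}N[u]$.

\begin{lemma}\label{lem:three}
Let $T$ be a clique with $x(T)>3$ whose vertices all have weight $W$. Every independent set $X$ of at most three vertices in the hull of $T$ satisfies $w(X)\leq W$.
\end{lemma}

\begin{proof}
The event that $T$ contains a token has mass greater than $3$. By~\eqref{eq:rep}, each event $n(v)\geq2$ has mass less than $1$. So with positive probability $T$ contains a token and no other token lies in $N[X]$. This token can then be exchanged for $X$.
\end{proof}

A \emph{cluster} is the hull $S$ of a clique $T$ as in Lemma~\ref{lem:three} such that
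\[T=\{v\in S:w(v)=W\}\qquad\text{and}\qquad\sum_{v\in S}x(v)w(v)>(4+\eta)W.\]
We call $T$ its \emph{core}. By Lemma~\ref{lem:three}, the vertices of $S\setminus T$ have weight less than $W$, and $x(S)>4$. A vertex in no cluster is \emph{ordinary}.

\begin{lemma}\label{lem:config}
Neither of the following configurations occurs.
\begin{itemize}
\item[$(C_1)$] An ordinary vertex $j$ in a set $Z$ such that $\sum_{v\in Z}x(v)w(v)>(4+\eta)w(j)$, while every independent set of one or two vertices of $Z$ has weight at most $w(j)$.
\item[$(C_2)$] Two distinct clusters that intersect.
\end{itemize}
\end{lemma}

\begin{proof}
For $(C_1)$, let $W=w(j)$ and let $T_0$ be the set of vertices of weight $W$ in $Z$. Then $T_0$ is a clique and $Z$ lies in its hull $S$. Suppose that $Z\setminus T_0$ contains $k\geq1$ tokens. Their total weight is at most $\max(1,k-1)W$. Moreover $n(j)-1\geq\max(1,k-1)$, since a lone lighter token could be exchanged for $j$. By~\eqref{eq:rep}, $\sum_{v\in Z\setminus T_0}x(v)w(v)<W$, so $x(T_0)>3$. By Lemma~\ref{lem:three}, the vertices of weight $W$ in $S$ form a clique with hull $S$. Thus $S$ is a cluster containing $j$, a contradiction.

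For $(C_2)$, let $S,S'$ have cores $T,T'$ and a common vertex $v$. Both cores lie in $N[v]$, so they share a vertex $u$ by~\eqref{eq:rep}. Hence they have the same weight. Also $S\cup S'\subseteq N[u]$, so $x(S\cap S')>2$. If $T\cup T'$ is a clique, then $T=T'$ and $S=S'$. Otherwise take nonadjacent $a\in T$ and $a'\in T'$. We have
\[|I\cap S\cap S'|\leq(n(a)-1)+(n(a')-1).\]
This is clear unless the left side is $1$ and $n(a)=n(a')=1$, in which case the token could be exchanged for $\{a,a'\}$. By~\eqref{eq:rep} we get $x(S\cap S')<2$, a contradiction.
\end{proof}

Let $S_v$ be the cluster containing $v$, with $S_v=\emptyset$ if $v$ is ordinary. Fix a cluster $S$ with core $T$ of weight $W$. With $k=|I\cap(S\setminus T)|$, put
\[t=x(T),\qquad\rho=\E\bigl[\max(1,k-1)\,\mathbf 1_{k\geq1}\bigr].\]
The core is \emph{occupied} if it contains a token, which is then the only token of $S$. In that case let
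\[A=A_S=\{u\in T:n(u)=1\}\]
be the set of positions of $T$ to which this token could move on its own.

As in the proof for $(C_1)$, if $k\geq1$ then $w(I\cap S)\leq\max(1,k-1)W$, and every $u\in T$ has $n(u)-1\geq\max(1,k-1)$. Therefore
\begin{gather}
3<t\leq5,\qquad0\leq\rho<1,\qquad t+\rho>4+\eta,\label{eq:trho}\\
\E\bigl[\mathbf 1_{T\text{ occupied},\ u\notin A}\bigr]\leq1-\rho-2\eta\qquad\text{for every }u\in T.\label{eq:block}
\end{gather}
We also put
\begin{equation}\label{eq:M0}
M_0=t-\frac{t(1-\rho)}{t-2}=\frac{t(t+\rho-3)}{t-2}=t+\rho-2+\frac{t+2\rho-4}{t-2}>2+\eta.
\end{equation}

\subsection{Global structure}\label{sect:glob}

We use Haxell's theorem in its domination form.

\begin{theorem}[Haxell~\cite{h95,h01}; see also~\cite{abz}]\label{thm:haxell}
Let the vertex set of a finite graph be partitioned into independent sets $V_1,\dots,V_r$. If no independent set meets every $V_i$, then there are a nonempty $J\subseteq\{1,\dots,r\}$ and a set $Y$ of at most $2(|J|-1)$ vertices of $\bigcup_{i\in J}V_i$ such that every vertex of $\bigcup_{i\in J}V_i$ has a neighbor in $Y$.
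\end{theorem}

A function $y\geq0$ supported on the cores is \emph{thin} if $y(N(v)\setminus S_v)\leq1$ for every vertex $v$.

\begin{lemma}\label{lem:transversal}
Let $y$ be thin. Consider finitely many clusters $S$, a subset $C_S$ of each of their cores, and a finite set $X$ of vertices outside these clusters. Either there are pairwise nonadjacent vertices $u_S\in C_S\setminus N(X)$, one for each $S$, or some nonempty subfamily $J$ satisfies
\[\sum_{S\in J}y(C_S)\leq2(|J|-1)+|X|.\]
In particular, the vertices $u_S$ exist if $|X|\leq2$ and $y(C_S)>2$ for all $S$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:haxell} to the sets $C_S\setminus N(X)$, keeping only the edges between different clusters. Each vertex of $X\cup Y$ accounts for at most $1$ in the sum.
\end{proof}

The next lemma shows that the token of a core is often free to move out of the way of any two vertices.

\begin{lemma}\label{lem:mobile}
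There are a thin function $y$, depending only on the environment, and a way of declaring some tokens of cores \emph{mobile}, with the following properties. Let $\pi(j)$ be the mass of the event that $j$ is a mobile token.
\begin{itemize}
\item If the token of a core is mobile, then $y(A)>2$.
\item We have $\pi\leq y$, and $\pi(T)\geq M_0$ for every core $T$.
\end{itemize}
\end{lemma}

\begin{proof}
Sort the clusters into finitely many classes according to the smallest label on their core. No vertex has neighbors in two cores of the same class. We establish the statement for larger and larger unions of classes, adding one class at a time. Assume that it holds for a family of \emph{old} clusters, and let $\mathcal S$ consist of these and of one class of \emph{new} clusters. All functions below are supported on the cores of $\mathcal S$.

\begin{claim}\label{cl:start}
There is a thin function $y_0$ with $y_0(T)\geq M_0$ for every core of $\mathcal S$.
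\end{claim}

Call the token of a new core \emph{wide} if $x(A)>2$. On the new cores, let $y_0(j)$ be the mass of the event that $j$ is a wide token. On the old cores, let $y_0=\pi$. If the token of a new core is not wide, then $x(T\setminus A)\geq t-2$. By~\eqref{eq:block} this event has mass at most $t(1-\rho)/(t-2)$, so $y_0(T)\geq M_0$.

Next, $x(N(v)\cap T)<2$ whenever $v\notin S$. Indeed, $v$ has a nonneighbor $u\in T$. A token in $N(v)\cap T$ forces $n(u)\geq2$ or $n(v)\geq2$, as it could otherwise be exchanged for $\{u,v\}$, and we apply~\eqref{eq:rep}.

Fix a vertex $v$, and suppose that every token in $N[v]$ is a mobile or wide token outside $S_v$. At most one of them is wide. If there is one, move it to a vertex $u\in A\setminus N(v)$, which exists by the previous paragraph. By Lemma~\ref{lem:transversal} with $X=\{v,u\}$ or $X=\{v\}$, the mobile ones can be moved within their sets $A$ to pairwise nonadjacent positions outside $N(X)$. Now $v$ can be added, against local optimality. So $N(v)\setminus S_v$ contains at most $n(v)-1$ mobile or wide tokens, and $y_0$ is thin by~\eqref{eq:rep}. This proves Claim~\ref{cl:start}.

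\medskip
Let $\varphi(z)=\min(1,(z-1)^+)$. For $j$ in a core of $\mathcal S$, define
\[(\Phi y)(j)=\E\bigl[\mathbf 1_{j\in I}\,\varphi(y(A))\bigr].\]

\begin{claim}\label{cl:phi}
If $y$ is thin, then so is $\Phi y$. If $y(T)\geq2$, then $(\Phi y)(T)>2+\eta$.
\end{claim}

Fix $v$, and sum $\varphi(y(A_S))$ over the clusters $S\neq S_v$ of $\mathcal S$ whose core has a token in $N(v)$. By~\eqref{eq:rep}, it suffices to show that this sum is at most $n(v)-1$. This is clear if $N[v]$ contains any other token. If it does not, local optimality forbids moving all these tokens out of $N(v)$. So Lemma~\ref{lem:transversal} gives a subfamily $J$ with $\sum_{S\in J}(2-y(A_S))\geq1$. As $1-\varphi(z)=\min(1,(2-z)^+)$, we get $\sum_{S\in J}(1-\varphi(y(A_S)))\geq1$, as required.

Now let $\mu=y(T)\geq2$. For $0\leq z\leq\mu$ we have $1-\varphi(z)\leq(\mu-z)/(\mu-1)$. Hence~\eqref{eq:block} gives
\[t-(\Phi y)(T)\leq\frac{(1-\rho)\mu}{\mu-1}\leq2-2\rho,\]
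and~\eqref{eq:trho} completes the proof of Claim~\ref{cl:phi}.

\medskip
We now take an approximate fixed point of $\Phi$. Order each core by its labels. Round down the values of $y_0$, and the masses of the events ``$j\in I$ and $A=A_0$'' for $j\in T$ and $A_0\subseteq T$, to multiples of a fixed small number. Cores have bounded size, so we can ensure that each of the two roundings loses at most $\eta$ in total on any core. The rounded data form the \emph{type} of the core. There are finitely many types, and we keep those that occur with positive probability. Let $\Phi'\leq\Phi$ be defined like $\Phi$, with the rounded masses.

Consider the thin functions $y$ with values in $[0,5]$ that depend only on the type of the core and the position in it, and have $y(T)\geq2$ on all cores of $\mathcal S$. They form a compact convex set of finite dimension, which contains the rounded $y_0$. By Claim~\ref{cl:phi}, the continuous map $\Phi'$ sends this set to itself. Brouwer's theorem yields $y=\Phi'y$. On each core, $\mu=y(T)$ satisfies $2<\mu\leq t$ and $(\Phi y)(T)\leq\mu+\eta$.

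Discard the earlier declarations, and call the token of a core of $\mathcal S$ mobile if $y(A)>2$. If it is not mobile, then $y(T\setminus A)\geq(\mu-2)+(1-\varphi(y(A)))$. If it is mobile, then $\varphi(y(A))=1$. So~\eqref{eq:block} gives
\[(t-\pi(T))(\mu-2)+(t-\mu-\eta)\leq(1-\rho-2\eta)\mu,\]
and therefore
\[t-\pi(T)\leq\frac{(2-\rho)\mu-t}{\mu-2}=2-\rho-\frac{t+2\rho-4}{\mu-2}\leq t-M_0.\]
Since $\pi\leq\Phi y$ and $y\leq\Phi y$, the thin function $\Phi y$ has the required properties for $\mathcal S$.
\end{proof}

We fix $y$ and $\pi$ as in Lemma~\ref{lem:mobile}. Next we give each token a \emph{price}, which bounds the loss incurred by clearing it out of the way. Put $p_0(j)=w(j)$ for every token $j$, and $p_r(j)=w(j)$ for all $r$ if $j$ is ordinary. For a cluster $S$ with core $T$ of weight $W$, define recursively
\begin{align*}
c_r(u)&=w(I\cap S)-W+p_r\bigl((I\cap N(u))\setminus S\bigr)&&(u\in T),\\
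\theta_r(S)&=\min\bigl\{\theta\geq0:\ y(\{u\in T:c_r(u)\leq\theta\})>2\bigr\},\\
p_{r+1}(j)&=\min(w(j),\theta_r(S))&&(j\in I\cap S).
\end{align*}
These quantities are nonincreasing in $r$. We denote their limits by $c(u)$, $\theta(S)$ and $p(j)$. By continuity, the limits satisfy the same three equations. A mobile token has price $0$, since $c_r$ vanishes on its set $A$.

\begin{lemma}\label{lem:exchange}
Let $X$ be an independent set with $|X|\leq2$, and let $S_X=\bigcup_{v\in X}S_v$. Then
\[w(X)\leq w(I\cap S_X)+p\bigl((I\cap N[X])\setminus S_X\bigr).\]
\end{lemma}

\begin{proof}
Say that two clusters are adjacent if an edge joins them. Let $\ell(S)$ be the distance, in this sense, from $S$ to the clusters meeting $N[X]$. Fix an integer $L\geq0$. A cluster is \emph{near} if it avoids $X$ and $\ell(S)\leq L$. There are finitely many near clusters.

For a near cluster $S$, put $r=L-\ell(S)$, $\tau_S=\theta_r(S)$ and $C_S=\{u\in T:c_r(u)\leq\tau_S\}$. Give its tokens the value $g=p_{r+1}$, and give all tokens outside near clusters the value $g=w$. Since $\ell$ differs by at most one between adjacent clusters, we have $g(i)\leq p_r(i)$ for every token $i\notin S\cup S_X$ with a neighbor in $S$. Hence
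\begin{equation}\label{eq:step}
w(I\cap S)-W+g\bigl((I\cap N(u))\setminus(S\cup S_X)\bigr)\leq\tau_S\qquad\text{for }u\in C_S.
\end{equation}
Lemma~\ref{lem:transversal} provides pairwise nonadjacent vertices $u_S\in C_S\setminus N(X)$ for all near clusters.

Remove the tokens in $S_X\cup X$ and insert $X$. An original token is \emph{in conflict} if it is still present and adjacent to an inserted vertex. As long as some token $j$ is in conflict, proceed as follows.
\begin{itemize}
\item If $g(j)=w(j)$, remove $j$.
\item Otherwise $j$ lies in a near cluster $S$ and $g(j)=\tau_S$. Remove all remaining tokens of $S$ and insert $u_S$.
\end{itemize}
Consider the net gain in weight so far, minus the total value $g$ of the tokens in conflict. Neither step decreases this quantity; for the second step this is~\eqref{eq:step}. Each near cluster is used at most once, so the process ends, and it ends with an independent set. By local optimality the final gain is at most $0$, so the quantity was at most $0$ at the start. This is the desired inequality with $p_{L+1}$ in place of $p$, and we let $L\to\infty$.
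\end{proof}

For a token $j$, let $Z_j$ be the set of ordinary vertices $v$ such that $j$ is the only nonmobile token in $N[v]$; thus $Z_j=\emptyset$ if $j$ is mobile. Let $p'(j)$ be the largest weight in $Z_j$, or $0$ if $Z_j$ is empty.

\begin{lemma}\label{lem:prices}
The following statements hold.
\begin{enumerate}
\item For every ordinary vertex $v$, the set $N[v]$ contains a nonmobile token.
\item Every token satisfies $p'(j)\leq p(j)\leq w(j)$.
\item Every ordinary token satisfies $\sum_{v\in Z_j}x(v)w(v)\leq(4+\eta)w(j)$.
\item Let $S$ be a cluster and $M=\pi(T)$. Then $c\geq0$ on $T$, and every token $j\in S$ satisfies
\[\sum_{u\in T}\pi(u)c(u)\geq(M-2)\,p(j)+p'(j).\]
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:exchange} with $X=\{v\}$ gives the first two statements. If $j$ is ordinary, then $j\in Z_j$, and the same lemma bounds the weight of every nonadjacent pair in $Z_j$ by $w(j)$. The third statement follows, since $(C_1)$ is forbidden.

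For $u\in T$, taking $X=\{u\}$ gives $c(u)\geq0$. As $p(j)\leq\theta(S)$, we have $y(\{u:c(u)<p(j)\})\leq2$. For $v\in Z_j$ and $u\in T\setminus N(v)$, taking $X=\{u,v\}$ gives $w(v)\leq c(u)$. As $y$ is thin, it follows that $y(\{u:c(u)<p'(j)\})\leq1$. Using $\pi\leq y$, we obtain
\[\sum_{u\in T}\pi(u)c(u)=\int_0^\infty\pi(\{u:c(u)\geq z\})\,dz\geq(M-1)p'(j)+(M-2)(p(j)-p'(j)).\qedhere\]
\end{proof}

\subsection{Discharging rules}\label{sect:dis}

Every vertex starts with charge $0$. We apply two rules.
\begin{itemize}
\item Rule $R_1$: every token $j$ gives $x(v)w(v)$ to each $v\in Z_j$.
\item Rule $R_2$: every token $j$ gives $\pi(u)p(j)$ to each core vertex $u\in N(j)\setminus S_j$.
\end{itemize}
The \emph{balance} of a set of vertices is the value of $\E$ on its total final charge.

\begin{lemma}\label{lem:rules}
Every ordinary vertex $v$ has balance at least $\eta\,x(v)w(v)$, and every cluster has positive balance.
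\end{lemma}

\begin{proof}
Let $v$ be ordinary, and let $n'(v)\geq1$ be the number of nonmobile tokens in $N[v]$. The event $n'(v)=1$ has mass at least
\[\E[2-n'(v)]=10-x(N[v])+\pi(N(v))\geq4+2\eta+\pi(N(v)).\]
On this event $v$ receives $x(v)w(v)$. It gives charge only when it is a token, an event of mass $x(v)$. By Lemma~\ref{lem:prices}, it then gives at most $(4+\eta+\pi(N(v)))\,w(v)$. This proves the first assertion.

Now let $S$ be a cluster, scale the weights so that $W=1$, and put $M=\pi(T)\geq M_0$. Let $w_1\geq w_2\geq\cdots$ be the weights of the tokens in $S\setminus T$, padded with zeros. Put
\[\rho_1=\E[w_1],\qquad\rho_2=\E[w_2+w_3+\cdots],\qquad d=\E[1-w(I\cap S)]=5-t-\rho_1-\rho_2.\]
Lemma~\ref{lem:three} gives $w_1+w_2+w_3\leq1$. In particular $w_2\leq\frac12$, so
\begin{equation}\label{eq:rho12}
\rho_1+\rho_2\leq\rho,\qquad\rho_2\leq\rho/2.
\end{equation}

We first show that
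\begin{equation}\label{eq:d}
d>\tfrac23\rho_2.
\end{equation}
For $0<\tau<\frac13$, Lemma~\ref{lem:three} lets us apply~\eqref{eq:tame} to the sets $\{v\in S:w(v)>1-\tau\}$ and $\{v\in S:w(v)\geq\tau\}$. Averaging over $\tau$ gives $\sum_{v\in S}x(v)\psi(w(v))<5$, where $\psi(z)=\max(z,\min(2z,\frac23))$. We have $\psi(w_i)=2w_i$ whenever $w_i\leq\frac13$, and in particular for $i\geq3$. If $w_2>\frac13$, then $\psi(w_1)+\psi(w_2)=\frac43\geq w_1+\frac53w_2$. So in all cases $\sum_i\psi(w_i)\geq w_1+\frac53\sum_{i\geq2}w_i$. Hence $t+\rho_1+\frac53\rho_2<5$, which is~\eqref{eq:d}.

By $R_2$, the cluster receives
\[M\bigl(1-w(I\cap S)\bigr)+\sum_{u\in T}\pi(u)c(u).\]
A token $j\in S$ satisfies $x(N(j)\setminus S)\leq e$, where $e=2$ if $j\in T$ and $e=6-t$ otherwise. Put $b=\pi(N(j)\setminus S)\leq1$. Since $\pi\leq x$ and $\pi$ vanishes on ordinary vertices, $j$ gives at most
\[b\,p(j)+(e-b)\,p'(j)\leq\min\bigl(p(j)+(e-1)p'(j),\ e\,w(j)\bigr).\]
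A mobile token gives nothing. We use the first bound for a heaviest token $j$ of $S$ and the second bound for the others. By Lemma~\ref{lem:prices}, what the heaviest token gives exceeds $\sum_u\pi(u)c(u)$ by at most
\[(3-M)p(j)+(e-2)p'(j)\leq w(j)\max(0,\,3-M,\,e+1-M).\]
The event that the core has a nonmobile token has mass $t-M$. So the balance of $S$ is at least $Md-Q$, where
\[Q=(t-M)(3-M)^++\rho_1\max(0,\,3-M,\,7-t-M)+\rho_2(6-t).\]
We distinguish two cases according to $M$.

\begin{enumerate}
\item $M\leq3$.\\
Write $t+\rho=4+a$ and $M=2+a+z$. Then $a>0$ and $a+z\leq1$. By~\eqref{eq:M0},
\[z\geq\frac{a+\rho}{2+a-\rho}>\frac{\rho}{2-\rho}.\]
We have $4-t\leq\rho$ and $6-t=(3-M)+\rho+(1+z)$. So~\eqref{eq:rho12} gives
\[Q\leq(t+\rho-M)(3-M)+\rho^2+\rho.\]
Since $d\geq5-t-\rho$, it follows that
\[Q-Md\leq M^2-8M+3(t+\rho)+\rho^2+\rho=(a+z)^2-a-4z+\rho^2+\rho\leq\rho^2+\rho-3z.\]
This is negative, because $(1+\rho)(2-\rho)<3$.

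\item $M>3$.\\
Put $\kappa=t/(t-2)$ and $\sigma=t+\rho-3>1$, so that $M\geq\kappa\sigma$ and $d\geq2-\sigma$. By the AM--GM inequality,
\[\frac{6-t}{\kappa}=8-t-\frac{12}t<1.08,\qquad\frac{7-t}{\kappa}=9-t-\frac{14}t<1.52.\]
As $d>0$, it suffices to prove
\[\sigma d>\rho_1(1.52-\sigma)^++1.08\,\rho_2.\]
If $\sigma\geq1.62$, this follows from~\eqref{eq:d}. If $\sigma\leq1.62$, the left side is at least the concave function $\sigma(2-\sigma)$. By~\eqref{eq:rho12}, the right side is at most the convex function $\frac12(1.52-\sigma)^++0.54$. So it is enough to compare these at $\sigma=1$ and $\sigma=1.62$, where we get $1>0.8$ and $0.6156>0.54$.\qedhere
\end{enumerate}
\end{proof}

Finally, let each cluster share its charge equally among its vertices. Then every vertex has nonnegative balance, and every vertex with $x(v)w(v)>0$ has positive balance. With positive probability such vertices exist, so with positive probability the root is one of them. Hence the expected final charge of the root is positive. All transfers have bounded size and bounded range, so this contradicts the mass transport principle. Lemma~\ref{lem:core} and Theorem~\ref{thm:tame} follow.

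\section{Proof of Theorem~\ref{thm:main}}\label{sect:main}

\subsection{The structure of the square}

For a real $D\geq1$, a \emph{$D$-system} is a finite graph $\Gamma$ with an indexed family of cliques, called \emph{stars}, such that
\begin{itemize}
\item each vertex lies in exactly two stars, and each star has at most $D$ vertices;
\item for each vertex $v$, the set $F(v)$ of its neighbors that share no star with it has size at most $D$.
\end{itemize}
Induced subgraphs of $D$-systems are $D$-systems.

\begin{lemma}\label{lem:reduce}
For every $m<6$ there is a constant $C'$ with the following property. If $\mad(G)\leq m$ and $\Delta\geq1$, then $G^2$ is the union of a $\Delta$-system $\Gamma$ and the underlying graph of a digraph $\Lambda$ with outdegree at most $C'$.
\end{lemma}

\begin{proof}
Take $C\geq6$ with $6-18/C>m$. Every nonempty subgraph of $G$ has a vertex of degree at most $5$ with at most two neighbors of degree greater than $C$. Otherwise, give each vertex its degree as charge, and let each vertex of degree greater than $C$ send $1-6/C$ to each neighbor. Every vertex ends with at least $6-18/C>m$, a contradiction.

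Delete such vertices one by one. When $v$ is deleted, orient each remaining edge $vu$ as $v\to u$. Call it \emph{heavy} if $u$ currently has degree greater than $C$, and \emph{light} otherwise. Each vertex has at most $5$ outgoing edges, at most $2$ heavy outgoing edges, and at most $C$ light incoming edges.

For each $u$, let the tails of the heavy edges entering $u$ form a star. Add singleton stars so that each vertex is in exactly two. Also join any two vertices that are the heads of heavy edges with a common tail. This defines a $\Delta$-system $\Gamma$.

Put an arc from $a$ to $b\neq a$ in $\Lambda$ if $a\to b$, or if for some $u$ we have $a\to u\to b$, or $a\to u\leftarrow b$ with $bu$ light, or $a\leftarrow u\to b$ with $ua$ light. This covers all other edges of $G^2$, and the outdegree is at most $5+25+5C+4C$.
\end{proof}

The case $K=S$ of the next lemma is essentially the multigraph theorem of Cranston and Yu~\cite{cy}.

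\begin{lemma}\label{lem:system}
Every $D$-system is $\frac52D$-tame.
\end{lemma}

\begin{proof}
Clearly $|N[v]|\leq3D$. Let $K\subseteq S\subseteq\bigcap_{u\in K}N[u]$ with $|K|>\frac32D$. View $S$ as the edge set of a loopless multigraph whose nodes are the stars, and divide all cardinalities, degrees and multiplicities by $D$. An edge of $K$ is disjoint from an amount at most $1$ of $S$, and an edge of $S$ is disjoint from an amount at most $1$ of $K$.

Let $k>\frac32$ be the size of $K$ and $3-\lambda$ the size of $S$. We must show that $k\leq\frac32+2\lambda$. This is clear if $\lambda\geq\frac12$, so assume $\lambda<\frac12$. Write $1-\delta_u$ for the degree of a node $u$. Let $U$ be the set of ends of edges of $K$, and let $h=|U|$.

If a pair $uv$ carries an edge of $K$, then its multiplicity is at most $\lambda-\delta_u-\delta_v$. Hence $0\leq\delta_u<\lambda$ on $U$. Counting edges and degrees gives
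\begin{equation}\label{eq:pairs}
k\leq\sum_{\{u,v\}\subseteq U}(\lambda-\delta_u-\delta_v)^+,\qquad\sum_{u\in U}\delta_u\geq h-6+2\lambda.
\end{equation}
The first sum is a convex function of the numbers $\lambda-\delta_u\in[0,\lambda]$. By considering extreme points, we get $k\leq\binom i2\lambda$ whenever these numbers sum to at most $i\lambda$ for an integer $i$. We distinguish three cases according to $h$.

\begin{enumerate}
\item $h\geq7$.\\
The numbers sum to at most $(h-2)\lambda-(h-6)\leq3\lambda$. So $k\leq3\lambda<\frac32$, which is impossible.

\item $h\leq5$.\\
Here $k\leq10\lambda$. The degrees of the nodes outside $U$ sum to at least $1-2\lambda>0$. As $k>1$, an edge at such a node has its other end $u$ in $U$, and $u$ has degree at least $k-1$ in $K$. Therefore $1-2\lambda\leq5(2-k)$. Adding the two inequalities gives $6k\leq9+12\lambda$.

\item $h=6$.\\
The numbers sum to at most $4\lambda$, so $k\leq6\lambda$. Let $z\in U$ maximize $\delta_z$, and write $\delta=\delta_z$. If $\delta\leq\lambda/2$, then~\eqref{eq:pairs} gives $k\leq15\lambda-10\lambda\leq\frac32+2\lambda$.

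Assume $\delta>\lambda/2$, and suppose that edges of $K$ join $z$ to exactly $i$ nodes. Their values $\delta_v$ sum to at least $(2\lambda-(6-i)\delta)^+$. Counting separately the edges that avoid $z$ and the edges of $K$ at $z$, we obtain
\[k-2\leq(i-1)(\lambda-\delta)-(2\lambda-(6-i)\delta)^+.\]
The right side is at most $\lambda-\delta$ for $i\in\{1,2,4\}$. It equals $\min(2\lambda-2\delta,\delta)$ for $i=3$, and $2\lambda-3\delta$ for $i=5$. In all cases $k\leq2+\frac23\lambda$. Together with $k\leq6\lambda$, this gives $4k\leq6+8\lambda$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Random color classes}

Fix $m<6$ and $0<\epsilon<\frac1{20}$. Let $G$ have $\mad(G)\leq m$, and take $\Gamma$ and $\Lambda$ from Lemma~\ref{lem:reduce}. Constants may depend on $m$ and $\epsilon$. Theorem~\ref{thm:tame} is a statement about most vertices, and we first turn it into one about every vertex.

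\begin{lemma}\label{lem:uniform}
There are constants $B\geq1$, $h$ and $R$ such that the following holds for all large $D$. If $V\subseteq V(G)$ induces a $D$-system in $\Gamma$, then there are random independent sets $J_1,\dots,J_h$ of $G^2[V]$ with these properties.
\begin{enumerate}
\item Each $J_i$ lies in a sample that contains each vertex of $V$ independently with probability $B/D$.
\item Each $J_i$ is a function of independent variables attached to the vertices, and the event $v\in J_i$ depends only on those within distance $R$ of $v$ in $G$.
\item Every $v\in V$ satisfies $\frac1h\sum_i\Prob(v\in J_i)\geq(1-6\epsilon)\frac2{5D}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the sample. Discard a sampled vertex $v$ if one of its outneighbors in $\Lambda$ is sampled, or if $F(v)$ or one of its two stars contains more than $(1+\epsilon)B$ sampled vertices. For $B$ and then $D$ large, Chebyshev's inequality shows that a sampled vertex is discarded with probability at most $\epsilon$. The remaining set $V'$ spans no arc of $\Lambda$ and induces a $(1+\epsilon)B$-system. By Lemma~\ref{lem:system}, it is $q$-tame for $q=\frac52(1+\epsilon)B$. Put $\alpha=(1-\epsilon)/q$.

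Let $a$ be a positive weight function on $V$ with $a(V)=1$, to be chosen later. Put $\ell(v)=\log_2a(v)+\zeta_v$, where the $\zeta_v$ are independent and uniform in $[0,1]$. To construct $J_i$, place $v$ in the \emph{band} $\lfloor(\ell(v)+ih)/h^2\rfloor$, and delete from $V'$ every vertex that has a neighbor of higher band in $\Gamma[V']$.

Consider an edge $uv$ with $\ell(u)>\ell(v)$. If $\ell(u)-\ell(v)\leq h$, its ends lie in different bands for at most one $i\in\{1,\dots,h\}$. Otherwise $a(v)\leq2^{1-h}a(u)$. So the deleted weight, averaged over $i$, is at most $\frac65q(\frac1h+2^{1-h})\,a(V')$. We choose $h$ so that this is at most $\epsilon\,a(V')$.

Each remaining component lies in a single band, so its weights differ by a factor at most $2^{h^2+1}$. Let $J_i$ be selected by the local rule of Theorem~\ref{thm:tame} with $\delta=\epsilon\alpha2^{-h^2-1}$. In expectation it takes at least a fraction $(1-\epsilon)\alpha$ of the weight of each component. The first two properties hold. Writing $P_v(a)=\frac1h\sum_i\Prob(v\in J_i)$, we have
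\[\sum_{v\in V}a(v)P_v(a)\geq\frac BD(1-\epsilon)^3\alpha\geq(1-5\epsilon)\frac2{5D}.\]

It remains to choose $a$. Thanks to the variables $\zeta_v$, the map $P$ is continuous. For $0<\xi<1/|V|$, let $\Sigma$ be the simplex given by $a(V)=1$ and $a\geq\xi$. We use the standard variational inequality argument~\cite{hs}. By Brouwer's theorem, the map sending $a$ to the point of $\Sigma$ nearest to $a-P(a)$ has a fixed point $a$. This point satisfies $\langle a'-a,P(a)\rangle\geq0$ for all $a'\in\Sigma$. Taking $a'$ equal to $\xi$ outside $v$ gives
\[P_v(a)+\xi|V|\geq\langle a,P(a)\rangle\geq(1-5\epsilon)\frac2{5D}.\]
The third property follows when $\xi$ is small enough.
\end{proof}

\subsection{Coloring the square}

We color $G^2$ in rounds, with new colors in each round. Throughout, the uncolored vertices induce a $D$-system in $\Gamma$, and initially $D=\Delta$. We assume that $\Delta$ is large.

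Suppose that $D\geq\epsilon\Delta$. Take $\lceil\epsilon D/(10hB^2)\rceil$ copies of each set $J_i$ of Lemma~\ref{lem:uniform}, all independent. Their number $L$ satisfies $L=\Theta(\Delta)$ and $L\leq\epsilon D/(5B^2)$. Assign a new color to each copy, and give each covered vertex the color of one copy containing it. Put
\[D'=D-\tfrac25(1-10\epsilon)L.\]
We show that with positive probability the uncolored vertices now induce a $D'$-system.

Let $Y$ be a star or a set $F(v)$ of the current system. We may assume $|Y|>D'\geq(1-\epsilon)D$. The expected sizes of the intersections of the $L$ copies with $Y$ then sum to at least $\frac25(1-7\epsilon)L$.

Truncate each intersection to its first $B'$ vertices in a fixed order. By the first property in Lemma~\ref{lem:uniform}, for a large constant $B'$ this lowers the expected sum by at most $\frac25\epsilon L$. By the same property, the expected loss from vertices lying in several copies is at most $D\binom L2(B/D)^2\leq\frac25\epsilon L$. So the union of the truncated intersections has expected size at least $\frac25(1-9\epsilon)L$. Changing one copy changes this size by at most $B'$. By the bounded differences inequality, the probability that more than $D'$ vertices of $Y$ stay uncolored is $\exp(-\Omega(\Delta))$.

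By the second property in Lemma~\ref{lem:uniform}, each of these bad events is mutually independent of all but $\Delta^{O(1)}$ of the others. The Lov\'asz Local Lemma (see~\cite{mr} for both tools) gives an outcome avoiding all of them. We replace $D$ by $D'$ and repeat.

When $D$ falls below $\epsilon\Delta$, we have used at most $\frac52\Delta/(1-10\epsilon)$ colors. On the uncolored vertices, $\Gamma$ has maximum degree at most $3\epsilon\Delta$ and $\Lambda$ has outdegree at most $C'$. So they induce a $(3\epsilon\Delta+2C')$-degenerate subgraph of $G^2$, which we color greedily. In total,
\[\chi^2(G)\leq\frac{5\Delta}{2(1-10\epsilon)}+3\epsilon\Delta+2C'+1.\]
As $\epsilon$ can be taken arbitrarily small, Theorem~\ref{thm:main} follows.

\section{Injective coloring}\label{sect:inj}

An \emph{injective coloring} only requires distinct colors on vertices with a common neighbor. Every coloring of the square is injective. In the construction of Hocquard, Kim and Pierron, any two of the $\frac52\Delta$ middle vertices have a common neighbor. So both bounds carry over.

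\begin{theorem}
Fix $4\leq m<6$. The largest injective chromatic number of a graph with $\mad(G)\leq m$ and maximum degree at most $\Delta$ is $(\frac52+o(1))\Delta$.
\end{theorem}

\section{Conclusion}

We have shown that the optimal coefficient of $\Delta$ jumps from $1$ to exactly $\frac52$ when the maximum average degree reaches $4$, and stays there until $6$. The exact form of Question~\ref{q:hkp}, without the term $o(\Delta)$, remains open. Our proof uses compactness and gives no explicit bound on that term.

The results of~\cite{blp1,blp2} and the bound $3\Delta+1$ of~\cite{hkp} also hold for list coloring. Our argument does not cover lists, because each round consumes its own set of colors throughout the graph.

\begin{question}
Is the square of every graph with $\mad(G)<4$ list $(\frac52+o(1))\Delta$-colorable?
\end{question}

The constant $\frac23$ in the definition of tameness is only what our application needs. It cannot be lowered below $\frac12$. To see this, join a clique to a smaller graph with independence number $2$ and sublinear clique number.

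\begin{question}
Does Theorem~\ref{thm:tame} remain true when $\frac23$ is replaced by $\frac12$ in the definition of a $q$-tame graph?
\end{question}

\end{document}
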